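\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{stat}{}[section]
\newenvironment{theorem}{\begin{stat}{\bf Theorem.}}{\end{stat}}
\newenvironment{lemma}{\begin{stat}{\bf Lemma.}}{\end{stat}}
\newenvironment{proposition}{\begin{stat}{\bf Proposition.}}{\end{stat}}
\newenvironment{conjecture}{\begin{stat}{\bf Conjecture.}}{\end{stat}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}

\title{A short proof of H\"oring's non-vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a nef and big Cartier divisor on an $n$-dimensional projective variety $X$ with rational singularities. H\"oring showed that if $K_X+(n-1)A$ is generically nef, then one of the divisors $K_X+A,\ldots,K_X+(n-1)A$ has a non-zero section. We give a short proof, based on a single inequality for the second Chern class of the first jet bundle of $A$.
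\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

This note concerns a problem from adjunction theory, posed by Beltrametti and Sommese \cite[Conj.~7.2.7]{BS95}.

\begin{conjecture}
If $A$ is an ample divisor on an $n$-dimensional projective manifold $X$ and $K_X+(n-1)A$ is nef, then $|K_X+(n-1)A|$ is not empty.
\end{conjecture}

A \emph{quasi-polarised variety} $(X,A)$ is a normal projective variety together with a nef and big Cartier divisor. Set $n=\dim X$. A Weil divisor $D$ is \emph{generically nef} if $D\cdot H_1\cdots H_{n-1}\geq 0$ for all ample, or equivalently all nef, Cartier divisors $H_i$. The pair $(X,A)$ is \emph{birationally a scroll} over a smooth curve $Y$ if some resolution of $X$ has a fibration onto $Y$ whose general fibre has a birational morphism to $\PP^{n-1}$, under which $\sO(1)$ pulls back to $A$.

We give a simpler proof of H\"oring's weak form of the conjecture \cite[Thm.~1.2]{Hor12}.

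\begin{theorem}\label{main}
Let $(X,A)$ be a quasi-polarised variety of dimension $n\geq 2$ with $K_X+(n-1)A$ generically nef. Assume that $X$ has rational singularities, or that $(X,A)$ is not birationally a scroll over a curve of positive genus. Then
\[
H^0(X,\sO_X(K_X+jA))\neq 0 \quad\text{for some } j\in\{1,\ldots,n-1\}.
\]
If $A$ is effective, one can take $j=n-1$.
\end{theorem}

\subsection{The technique}

Throughout the paper we write
\[
L:=K_X+(n-1)A,\qquad \gamma:=c_2(X)+nK_X\cdot A+\binom{n+1}{2}A^2 .
\]
The first jet bundle of $A$ is an extension of $\sO_X(A)$ by $\Omega_X(A)$, and $\gamma$ is its second Chern class. If $X$ is terminal, the Riemann-Roch formula gives (Lemma \ref{difference})
\begin{equation}\label{key}
12\sum_{j=1}^{n-1}(-1)^{n-1-j}\binom{n-2}{j-1}\,h^0(X,\sO_X(K_X+jA))
=\bigl(L\cdot(L+2A)+\gamma\bigr)\cdot A^{n-2}.
\end{equation}
For a very ample divisor on a manifold the jet bundle is globally generated, so $\gamma$ is non-negative. Our main point is that it is enough for $L$ to be nef.

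\begin{theorem}\label{jet}
Let $(X,A)$ be a quasi-polarised variety of dimension $n\geq 2$ with terminal singularities. If $L$ is nef, then $\gamma\cdot H_1\cdots H_{n-2}\geq 0$ for all nef Cartier divisors $H_1,\ldots,H_{n-2}$.
\end{theorem}

So if $L$ is nef and the left hand side of \eqref{key} vanishes, then $L\equiv 0$, a case that is easily excluded. If the minimal model program (MMP) does not make $L$ nef, it produces a Fano variety or a scroll over a curve. These are just as easy to handle.

\subsection{Relation to earlier work}

The closest work is \cite{Hor12} itself; the more explicit statement of Andreatta and Fontanari \cite{AF17} is deduced from it. We keep three of H\"oring's ideas: to compare the roots and the coefficients of the Hilbert polynomial, to run an $A$-trivial MMP, and to bound the slopes of $T_X$ on a family of leaves over a curve. The bound $r+1$ in Proposition \ref{slopes} is essentially his Lemma 3.2,a). We prove everything that we need from these ideas.

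The proof in \cite{Hor12} has four cases, according to the dimension of the base of the MRC-fibration. The last one splits again, because $\Omega_X(A)$ need not be generically nef, and it requires a system of weights on the Harder-Narasimhan filtration. Theorem \ref{jet} has no exceptions and replaces this case analysis. As a result we do not use the MRC-fibration, the pseudoeffectivity of $K_X$ for non-uniruled $X$, the Fourier-Mukai transform, weak positivity of pluri-adjoint direct images, or the rational connectedness of leaves. Nor do we use the $\Q$-twisted inequality \cite[Lemma 2.10]{Hor12}, for which the 2017 version of that paper points to a correction. Like H\"oring, we do use \cite{BCHM10}.

The sum in \eqref{key} is Fukuma's invariant $A_2(X,A)$, see \cite{Fuk10}. The results of Section \ref{modelsection} are known \cite{Fuj87,And95,Hor10,And13}. The dimension count showing that leaves are algebraic is due to Hartshorne, Bogomolov-McQuillan and Bost \cite{Har68,BM16,Bos01}. Combining Bogomolov's inequality with the Hodge index theorem is Miyaoka's method \cite{Miy87}.

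\section{Notation and basic material}

The ground field is $\C$, and we follow \cite{KM98} for the MMP. Pull-backs and restrictions of $A$ are again denoted by $A$. Two quasi-polarised varieties are \emph{birationally equivalent} if their divisors become linearly equivalent on a common resolution.

A terminal variety $X$ has rational singularities and is smooth in codimension two. So its Chow groups in codimension at most two are those of its smooth locus. In particular second Chern classes and products of two Weil divisors are defined as \emph{integral} cycle classes. For the same reason the usual Riemann-Roch formula computes the coefficients of $t^n,t^{n-1},t^{n-2}$ in $\chi(X,\sF(tA))$, for any coherent sheaf $\sF$ and Cartier divisor $A$ \cite[Thm.~18.3]{Ful84}.

\subsection{Standard results}

We will quote the following theorems.

\begin{itemize}
\item[(V)] \emph{Kawamata-Viehweg vanishing} \cite[1-2-5, 1-2-6]{KMM87}. Let $\varphi:X\to Y$ be projective with $X$ terminal. If $D$ is a $\Q$-Cartier Weil divisor and $D-K_X$ is $\varphi$-nef and $\varphi$-big, then $R^i\varphi_*\sO_X(D)=0$ for $i>0$.

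\item[(M)] \cite[Cor.~1.4.2]{BCHM10}. For a projective $\Q$-factorial klt pair $(X,\Delta)$ with $\Delta$ big, some $(K_X+\Delta)$-MMP ends with a minimal model or a Mori fibre space.

\item[(K)] \cite[Thm.~1.1]{KO73}. If $A$ is an ample Cartier divisor on a projective variety $F$ of dimension $r$, with $A^r=1$ and $h^0(F,\sO_F(A))\geq r+1$, then $(F,A)\simeq(\PP^r,\sO(1))$.

\item[(S)] \emph{Semipositivity} \cite[Cor.~3.7]{Vie01}. If $f:\Gamma\to C$ is a fibration from a projective manifold onto a smooth curve and $B$ is a nef and big Cartier divisor, then $f_*\sO_\Gamma(K_{\Gamma/C}+B)$ is nef.

\item[(R)] \emph{Restriction} \cite{MR82}, \cite[\S\S2--3]{Miy87}. Let $H_1,\ldots,H_{n-1}$ be ample divisors on a normal projective variety of dimension $n$, and take finitely many torsion-free sheaves that are semistable with respect to them. For suitable $m_i\gg0$ these sheaves restrict to semistable bundles on the intersection of general members of the $|m_iH_i|$.

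\item[(B)] \emph{Bogomolov's inequality} \cite[Thm.~3.4.1]{HL10}. A slope semistable torsion-free sheaf $\sG$ on a smooth polarised surface satisfies $2\ch_2(\sG)\leq c_1(\sG)^2/\rk\sG$.
\end{itemize}

\subsection{The Hilbert polynomial}

Let $(X,A)$ be quasi-polarised of dimension $n\geq1$, and let $\nu:X'\to X$ be a resolution. Set
\[
P_X(t):=\chi(X',\sO_{X'}(K_{X'}+tA))
=\frac{A^n}{n!}t^n+\frac{K_X\cdot A^{n-1}}{2(n-1)!}t^{n-1}+\cdots .
\]
Serre duality gives $P_X(0)=(-1)^n\chi(X',\sO_{X'})$. By (V) we have $P_X(j)=h^0(X',\sO_{X'}(K_{X'}+jA))$ for $j\geq1$, so $P_X$ only depends on the birational equivalence class of $(X,A)$. Since $\nu_*\sO_{X'}(K_{X'})\subset\sO_X(K_X)$, we get
\begin{equation}\label{compare}
0\leq P_X(j)\leq h^0(X,\sO_X(K_X+jA))\qquad\text{for } j\geq 1,
\end{equation}
with equality on the right if $X$ is terminal.

\begin{lemma}\label{roots}
a) We have $P_X(j)\neq0$ for some $j\in\{1,\ldots,n+1\}$. If $(K_X+nA)\cdot A^{n-1}\geq0$, one can take $j\leq n$.

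b) If $1,\ldots,n-1$ are roots of $P_X$, then $L\cdot A^{n-1}=-2\chi(X',\sO_{X'})$.
\end{lemma}

\begin{proof}
The polynomial $P_X$ has degree $n$, which gives the first assertion. Suppose that its roots are $1,\ldots,n-1$ and $\lambda$. Computing their sum and their product from the coefficients, we find
\[
L\cdot A^{n-1}=-\frac{2\lambda}{n}A^n,\qquad \chi(X',\sO_{X'})=\frac{\lambda}{n}A^n .
\]
This proves b). For $\lambda=n$ it gives $(K_X+nA)\cdot A^{n-1}=-A^n<0$, which completes a).
\end{proof}

\begin{lemma}\label{difference}
Formula \eqref{key} holds if $X$ is terminal and $n\geq2$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\sum_{j=1}^{n-1}(-1)^{n-1-j}\binom{n-2}{j-1}e^{jA}&=e^A(e^A-1)^{n-2}\\
&=A^{n-2}\Bigl(1+\frac n2A+\frac{(n+1)(3n-2)}{24}A^2\Bigr).
\end{align*}
By (V) and Riemann-Roch, the sum in \eqref{key} is the degree of the product of this class with $e^{K_X}\operatorname{td}(X)=1+\frac12K_X+\frac1{12}(K_X^2+c_2(X))+\cdots$. So the left hand side of \eqref{key} is
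\[
\Bigl(K_X^2+c_2(X)+3nK_X\cdot A+\frac{(n+1)(3n-2)}2A^2\Bigr)\cdot A^{n-2}.
\]
Now use $L\cdot(L+2A)=K_X^2+2nK_X\cdot A+(n^2-1)A^2$.
\end{proof}

\subsection{Choosing a model}\label{modelsection}

\begin{lemma}\label{ray}
Let $X$ be a $\Q$-factorial terminal projective variety of dimension $n\geq2$, and let $\varphi:X\to Y$ be the contraction of a $K_X$-negative extremal ray $R$. Let $A$ be a Cartier divisor with $A\cdot R>0$ and $L\cdot R<0$. Then $Y$ is a point, or $Y$ is a curve and the general fibre $F$ satisfies $(F,A)\simeq(\PP^{n-1},\sO(1))$.
\end{lemma}

\begin{proof}
By (V) we have
\begin{equation}\label{vanish}
R^i\varphi_*\sO_X(-jA)=0\qquad\text{for all } i>0 \text{ and all integers } j\leq n-1.
\end{equation}
Suppose that $\dim Y<n$. By \eqref{vanish} we have $\chi(F,\sO_F(tA))=h^0(F,\sO_F(tA))$ for $t\geq 1-n$. So this polynomial vanishes at $-1,\ldots,1-n$ and equals $1$ at $0$. Hence $\dim F\geq n-1$. If equality holds, the polynomial is $\binom{t+n-1}{n-1}$ and (K) applies.

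Suppose now that $\varphi$ is birational. Let $Z$ be a reduced irreducible component of a fibre, of the largest possible dimension $r$. Since $R^{r+1}\varphi_*$ vanishes on coherent sheaves, \eqref{vanish} gives $H^r(Z,\sO_Z(-jA))=0$ for $j\leq n-1$. Dually, $H^0(Z,\omega_Z(jA))=0$. The dualising sheaf $\omega_Z$ contains the direct image of the canonical sheaf of a resolution $Z'$. Thus $P_{Z'}$ has the roots $1,\ldots,n-1$, and $r=n-1$.

So $Z$ is an exceptional divisor, and $Z\cdot R<0$. Then (V) gives \eqref{vanish} for $\sO_X(-jA-Z)$ too, hence for $\sO_Z(-jA)$. As for $F$, it follows that $\chi(Z,\sO_Z(tA))=\binom{t+n-1}{n-1}$. By Riemann-Roch the two leading coefficients give
\[
Z\cdot A^{n-1}=1,\qquad (K_X+Z)\cdot Z\cdot A^{n-2}=-n.
\]
Therefore $L\cdot Z\cdot A^{n-2}+Z^2\cdot A^{n-2}=-1$. This is impossible, since both summands are negative integers.
\end{proof}

\begin{proposition}\label{model}
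Every quasi-polarised variety of dimension $n\geq2$ is birationally equivalent to a terminal one $(X,A)$ such that either $L$ is nef or $X$ has a contraction as in Lemma \ref{ray}.
\end{proposition}

\begin{proof}
Pass to a resolution $X$. As $A$ is nef and big, there is a klt pair $(X,\Delta)$ with $\Delta\sim_\Q(n-1)A$. Run the MMP given by (M), and let $\varphi:X\to Y$ be its first contraction, with ray $R$. Then $L\cdot R<0$, so $K_X\cdot R<0$. If $\varphi$ is of fibre type, then $A\cdot R>0$ because $A$ is big, and we are done.

If $\varphi$ is birational, then $A\cdot R=0$ by Lemma \ref{ray}. So $A$ is the pull-back of a Cartier divisor on $Y$ \cite[Thm.~3.7]{KM98}, and the step is also a step of a $K_X$-MMP. It therefore yields a birationally equivalent pair that is $\Q$-factorial and terminal, and on which we still have $\Delta\sim_\Q(n-1)A$. The same argument applies to each of the following steps.
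\end{proof}

\section{The tangent sheaf of quasi-polarised varieties}

In this section we prove Theorem \ref{jet}. The slopes of $T_X$ will be controlled by the following lemma.

\begin{lemma}\label{section}
Let $f:\Gamma\to C$ be a fibration from a projective manifold onto a smooth curve, with a section $C\subset\Gamma$ whose normal bundle $N$ is nef. Let $B$ be a nef and big Cartier divisor such that $H^0(Z,\sO_Z(K_Z+B))\neq0$ for the general fibre $Z$. Then $\deg N\leq B\cdot C$.
\end{lemma}

\begin{proof}
Set $G:=\sO_\Gamma(K_{\Gamma/C}+B)$. The bundle $W:=f_*G$ is non-zero, and it is nef by (S). Let $\sI$ be the ideal sheaf of the section, and let $k\geq0$ be the largest integer such that $f^*W\to G$ has image in $\sI^kG$. Since $\sI^k/\sI^{k+1}\simeq S^kN^*$, we obtain a non-zero map $W\otimes S^kN\to G|_C$. Its source is nef, so $0\leq\deg G|_C=B\cdot C-\deg N$.
\end{proof}

Let now $(X,A)$ be as in Theorem \ref{jet}, with $L$ nef. Fix ample divisors $H_1,\ldots,H_{n-1}$, and take the Harder-Narasimhan filtration of $T_X:=\Omega_X^*$ with respect to them. Apply (R) to its graded pieces. With $D_i\in|m_iH_i|$ general, set
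\[
S:=D_1\cap\ldots\cap D_{n-2},\qquad C:=S\cap D_{n-1},\qquad a:=A\cdot C>0
\]
(so $S=X$ if $n=2$). Both $S$ and $C$ are smooth and lie in the smooth locus of $X$. Near $C$ the filtration consists of subbundles, and it restricts to the Harder-Narasimhan filtration of $T_X|_C$. Let
\[
\mu_1\geq\ldots\geq\mu_n
\]
be the slopes of the graded pieces on $C$, each repeated as often as the rank of its piece.

\begin{proposition}\label{slopes}
If the filtration has a term $\sF$ of rank $r\geq 1$ and $\mu_r>0$, then
\[
\mu_1+\ldots+\mu_r\leq\min(r+1,\,n-1)\cdot a.
\]
\end{proposition}

\begin{proof}
For $r=n$ the claim is $L\cdot C\geq0$, so let $r<n$. Write $A\sim_\Q H+E$ with $H$ ample and $E$ effective. Being general, $C$ does not lie in the support of $E$ and is not everywhere tangent to $\sF$. The bundle $N:=\sF|_C$ is ample of degree $\mu_1+\ldots+\mu_r$.

\smallskip
\emph{Step 1. The family of leaves through $C$.}
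The Lie bracket induces an $\sO_X$-linear map $\bigwedge^2\sF\to T_X/\sF$. It is zero on the general curve $C$ because $2\mu_r>\mu_{r+1}$. So it is zero, and $\sF$ is a foliation.

Embed $C$ diagonally in $C\times X$. Near a point of $C$ the foliation is given by a holomorphic submersion $p$. The local equations $p(c)=p(x)$ define a germ of a complex submanifold $V\subset C\times X$ along $C$. It is connected of dimension $r+1$, and the normal bundle of $C$ in $V$ is $N$.

Let $\Gamma_0$ be the Zariski closure of $V$, which is irreducible, and let $Q$ be an ample divisor on it. A non-zero section of $\sO_{\Gamma_0}(mQ)$ restricts to a section on $V$ that vanishes to finite order along $C$. Hence
\[
h^0(\Gamma_0,\sO_{\Gamma_0}(mQ))\leq\sum_{k\geq0}h^0(C,S^kN^*\otimes\sO_C(mQ)).
\]
The slopes of the $k$-th bundle on the right are at most $mQ\cdot C-k\mu_r$. So the $k$-th summand vanishes for $k>mQ\cdot C/\mu_r$, and it never exceeds $(mQ\cdot C+1)\rk S^kN$. The sum is therefore $O(m^{r+1})$, which shows that $\dim\Gamma_0=r+1$.

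Thus $V$ is at each of its points a smooth analytic branch of $\Gamma_0$, and it lifts to an open subset of the normalisation. Let $\Gamma$ be a resolution of the normalisation that is an isomorphism over the smooth locus. It comes with projections $f:\Gamma\to C$ and $g:\Gamma\to X$. The curve $C\subset V\subset\Gamma$ is a section of $f$ with normal bundle $N$; in particular $f$ has connected fibres.

\smallskip
\emph{Step 2. The estimate.}
The map $g$ is an immersion at the points where $C$ is not tangent to $\sF$, and its image does not lie in the support of $E$. So $A$ is nef and big on $\Gamma$, hence on the general $f$-fibre $Z$, which has dimension $r$. By Lemma \ref{roots},a) we have $H^0(Z,\sO_Z(K_Z+jA))\neq0$ for some $1\leq j\leq r+1$.

If $r=n-1$, then $g$ is surjective and generically finite, so $K_\Gamma-g^*K_X$ is effective because $X$ is terminal. Then $K_Z+rA$ is $\Q$-linearly equivalent to the sum of $g^*L|_Z$ and an effective $\Q$-divisor, and the same lemma allows us to take $j\leq r$. In all cases $j\leq\min(r+1,n-1)$, and Lemma \ref{section} with $B=jA$ gives $\deg N\leq ja$.
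\end{proof}

\begin{proof}[Proof of Theorem \ref{jet}]
By continuity we may assume that $H_1,\ldots,H_{n-2}$ are ample. Choose any ample divisor $H_{n-1}$ and keep the notation above. The divisor $M:=K_X+nA=L+A$ is nef and big. Set
\[
x_i:=a-\mu_i,\qquad b:=\sum_{i=1}^n x_i=M\cdot C\geq a .
\]
We apply Proposition \ref{slopes} twice. For the slopes larger than $a$, the bound $r+1$ gives
\[
\sum_{x_i<0}|x_i|\leq a,\qquad\text{hence}\qquad \sum_{i=1}^n|x_i|\leq b+2a.
\]
For the positive slopes, the bound $n-1$ shows that any $\mu_i\leq0$ satisfies
\[
\mu_i\geq\sum_{\mu_k\leq0}\mu_k\geq-K_X\cdot C-(n-1)a=a-b.
\]
Thus $x_i\leq b$, which is also true when $\mu_i>0$. Since $x_i\geq -a\geq -b$, we have $|x_i|\leq b$ for all $i$, and therefore
\begin{equation}\label{squares}
\sum_{i=1}^n x_i^2\leq b\,(b+2a).
\end{equation}

As $S$ is general, the filtration induces a filtration of $T_X(-A)|_S$ with torsion-free graded pieces $\sG$. They are semistable with respect to the ample divisor $C\subset S$, because their restrictions to $C$ are semistable. By (B), the Hodge index theorem on $S$ and \eqref{squares},
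\[
2\ch_2(T_X(-A)|_S)\leq\sum_{\sG}\frac{c_1(\sG)^2}{\rk\sG}
\leq\sum_{\sG}\frac{(c_1(\sG)\cdot C)^2}{\rk\sG\cdot C^2}
=\frac{\sum x_i^2}{C^2}\leq\frac{b\,(b+2a)}{C^2}.
\]
With $\Theta:=H_1\cdots H_{n-2}$ this reads
\[
2\ch_2(T_X(-A))\cdot\Theta\leq
\frac{(M\cdot H_{n-1}\cdot\Theta)\,\bigl((M+2A)\cdot H_{n-1}\cdot\Theta\bigr)}{H_{n-1}^2\cdot\Theta}.
\]
By homogeneity this holds for every ample $\Q$-divisor $H_{n-1}$. Since $M^2\cdot\Theta>0$, we can let $H_{n-1}$ tend to $M$ and obtain
\[
2\ch_2(T_X(-A))\cdot\Theta\leq(M^2+2A\cdot M)\cdot\Theta .
\]
Finally $2\ch_2(T_X(-A))=M^2-2c_2(\Omega_X(A))$ and $\gamma=c_2(\Omega_X(A))+A\cdot M$. So the last inequality says that $\gamma\cdot\Theta\geq0$.
\end{proof}

\section{The weak Beltrametti-Sommese conjecture}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion follows from the first by multiplying with a section of $(n-1-j)A$. For the first, assume that none of $K_X+A,\ldots,K_X+(n-1)A$ has a non-zero section. Then $1,\ldots,n-1$ are roots of $P_X$ by \eqref{compare}.

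Let $(X_0,A_0)$ be the model given by Proposition \ref{model}, set $L_0:=K_{X_0}+(n-1)A_0$, and let $X'$ be a common resolution of $X$ and $X_0$. Since $L$ is generically nef, Lemma \ref{roots},b) gives
\begin{equation}\label{chi}
\chi(X_0,\sO_{X_0})=\chi(X',\sO_{X'})=-\tfrac12L\cdot A^{n-1}\leq0 .
\end{equation}
In particular $-K_{X_0}$ is not nef and big, since otherwise $\chi(X_0,\sO_{X_0})=1$ by (V).

\smallskip
\emph{Step 1. The divisor $L_0$ is not nef.}
Suppose that it is. As $P_{X_0}=P_X$, formula \eqref{key} and Theorem \ref{jet} give
\[
L_0\cdot(L_0+2A_0)\cdot A_0^{n-2}\leq0,
\]
so $L_0\cdot A_0^{n-1}=0$. Write $A_0\sim_\Q H+E$ with $H$ ample and $E$ effective. Replacing the factors $A_0$ by $H$ one at a time, we get $L_0\cdot H^{n-1}\leq 0$. Hence the nef divisor $L_0$ is numerically trivial. Then $-K_{X_0}\equiv(n-1)A_0$ is nef and big, a contradiction.

\smallskip
\emph{Step 2. The scroll.}
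By Step 1 there is a contraction $\varphi:X_0\to Y$ as in Lemma \ref{ray}. Since $-K_{X_0}$ is not ample, $Y$ is a curve and the general fibre is $(\PP^{n-1},\sO(1))$. By \eqref{vanish} and \eqref{chi} we have $\chi(Y,\sO_Y)=\chi(X_0,\sO_{X_0})\leq0$. So the fibration $X'\to Y$ shows that $(X,A)$ is birationally a scroll over a curve of positive genus.

By hypothesis $X$ then has rational singularities. Every rational map from such a variety to an abelian variety is a morphism \cite[Lemma 2.4.1]{BS95}. As $Y$ embeds in its Jacobian, $X\dashrightarrow Y$ is a morphism. Its general fibre $F$ is a nef Cartier divisor; let $F'\subset X'$ be its preimage. The projection formula for $X'\to X$ and for $F'\to\PP^{n-1}$ gives
\[
L\cdot F\cdot A^{n-2}=(K_{F'}+(n-1)A)\cdot A^{n-2}=-n+(n-1)=-1 .
\]
This contradicts the generic nefness of $L$.
\end{proof}

\end{document}
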